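\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{notation}{Notation}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[Cup-$i$ products from choice functions]{Cup-$i$ products from choice functions and optimal sparse computation of Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

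\begin{document}

\begin{abstract}
Cup-$i$ products on a simplicial complex are usually defined from an order on its vertices.
We give formulas that need only an arbitrary choice of one vertex in each simplex.
They contain the formulas of Medina-Mardones as a special case, and they have integral versions in every arity.
By adapting the choices to a given cocycle we determine how sparse its Steenrod operations can be made.
If a mod~2 class has a representative supported on $m$ simplices, then its image under $Sq^k$ has one supported on at most $91\,m^{2-1/(k+1)}$ simplices.
For every Steenrod operation $\theta$, at every prime, we find the optimal exponent $E(\theta)$ in such a bound, with a constant independent of the complex and of the degree of the class.
In each fixed degree we compute a representative in $O(m^{E(\theta)})$ steps.
\end{abstract}

\maketitle

\section{Introduction}

In computations, a cohomology class of a simplicial complex $X$ is stored as the list of simplices on which a representing cocycle is non-zero.
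This list is often much shorter than $X$.
One would like to apply Steenrod operations at a cost governed by its length $m$ alone, and to obtain an answer that is again short.

At the cochain level, Steenrod squares come from cup-$i$ products, for which Steenrod gave formulas in \cite{Ste47}.
Medina-Mardones \cite[Theorem~10]{MM23} proved that a different set of formulas defines a cup-$i$ construction on ordered complexes.
He deduced an algorithm that finds a representative of $Sq^k[\alpha]$ by inspecting the $\binom m2$ pairs of simplices in the support of $\alpha$, which was then applied to persistent cohomology in \cite{LMT22}.
Cochain formulas at odd primes are due to Kaufmann and Medina-Mardones \cite{KM21} and to Cantero-Mor\'an and Medina-Mardones \cite{CM24}.
On semi-simplicial sets, a non-zero, irreducible and free cup-$i$ construction is isomorphic to Steenrod's \cite{MMax}.
On a fixed complex there are others, such as those that Laplante-Anfossi and Williams attach to higher Bruhat orders \cite{LW23}.
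We know of no earlier bound in terms of $m$ with exponent smaller than $2$, either for the running time or for the size of the answer.

In this article we remove the order from the hypotheses of Medina-Mardones' theorem.
In its place we use a \textit{choice function}, which selects one vertex in each simplex and is subject to no compatibility condition.
Theorem~\ref{t:main} gives a closed formula for a cup-$i$ construction in this setting, and an integral construction in every arity.

The added freedom lets us fit the construction to the cocycle, simplex by simplex.
Write $\norm{c}$ for the least number of simplices supporting a representative of the class $c$.
We obtain three consequences.
\begin{enumerate}
\item For every $k \geq 1$ and every mod~2 class, in any degree and on any finite complex,
\[
\norm{Sq^k c} \leq 91\, \norm{c}^{\,2 - \frac{1}{k+1}}
\]
(Theorem~\ref{t:squares}).
For an $n$-cocycle, a representative is found by inspecting at most $3(n+1)^2\, m^{2-1/(k+1)}$ pairs (Theorem~\ref{t:algorithm}).
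\item Every non-zero operation $\theta$ of positive degree in the mod~$p$ Steenrod algebra satisfies
\[
\norm{\theta c} \leq C_\theta \norm{c}^{E(\theta)},
\]
where the rational number $E(\theta)$ is read off from the admissible monomials of $\theta$.
In each fixed degree a representative can be listed in $O(m^{E(\theta)})$ steps (Theorem~\ref{t:operations}).
\item None of these exponents can be lowered, whatever formula or algorithm is used to produce the representative (Theorem~\ref{t:operations}).
\end{enumerate}
For example, the exponents of $Sq^1$, $Sq^2$ and $Sq^2Sq^1$ are $3/2$, $5/3$ and $5/2$.
At an odd prime, $\cP^k$ and $\beta\cP^k$ both have exponent $(2kp+1)/(2k+1)$.

Our starting point is an idea from subgraph listing: order the vertices by degree and treat those of high degree separately \cite{CN85, AYZ97}.
Used with one global order, it gives constants that grow with $n$.
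We remove this dependence by measuring degrees locally, near each simplex.
Local degrees do not define an order on the vertices, but they do define a choice function.

\subsection*{Outline}

Sections~\ref{s:preliminaries} and~\ref{s:operations} fix conventions and recall the facts about Steenrod operations that we use.
The new formulas are in Section~\ref{s:formulas}, and their verification is postponed to Section~\ref{s:proof}.
Section~\ref{s:squares} treats Steenrod squares.
The result for general operations is stated in Section~\ref{s:general} and proved in Sections~\ref{s:upper} and~\ref{s:lower}.
Section~\ref{s:conclusion} lists what remains open.

\section{Preliminaries} \label{s:preliminaries}

\subsection{Chain complexes}

Tensor products of maps and permutations of tensor factors follow the Koszul sign rule.
The boundary of a linear map $F$ of degree $i$ between chain complexes is $\partial F = \partial \circ F - (-1)^i F \circ \partial$.
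We write $T$ for the cyclic permutation of the factors of an $r$-fold tensor power, and set
\[
\tau_i = T - 1 \ \text{ for odd } i, \qquad \tau_i = 1 + T + \dots + T^{r-1} \ \text{ for even } i.
\]

\subsection{Simplicial topology}

Simplicial complexes are finite and carry no order unless we say so.
A simplex $x$ is a non-empty set of vertices, of cardinality $|x| = \dim x + 1$.
We abbreviate $x \cup \{u\}$ and $x \setminus \{u\}$ to $x+u$ and $x-u$.

We use the complex $C_\bullet(X;\Bbbk)$ of oriented chains, in which the symbol $[v_0, \dots, v_n]$ is alternating and vanishes if a vertex is repeated.
The augmentation $\aug \colon C_\bullet \to \Bbbk$ sends each vertex to $1$.
Cochains are placed in non-negative degrees.
The \textit{support} of a cochain is the set of simplices on which it is non-zero.
For $c \in H^n(X;\Fp)$ let
\[
\norm{c} = \min \big\{ |\supp \alpha| : \alpha \text{ is a cocycle representing } c \big\}.
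\]
This quantity, known as the cosystolic norm, is subadditive and is unchanged by non-zero scalars.

\subsection{Choice functions}

A \textit{choice function} on $X$ assigns to each simplex $y$ a vertex $\rho(y) \in y$.
We call $(X,\rho)$ a \textit{marked complex}.
A morphism $(X,\rho) \to (X',\rho')$ is a simplicial map $f$ with $f(\rho(y)) = \rho'(f(y))$ for all $y$.
An ordered complex is marked by $\rho = \min$, and every order-preserving simplicial map is then a morphism.

\section{Cup-\texorpdfstring{$(r,i)$}{(r,i)} constructions and Steenrod operations} \label{s:operations}

\subsection{Cup-\texorpdfstring{$(r,i)$}{(r,i)} constructions}

\begin{definition}
Let $r \geq 2$.
A \textit{cup-$(r,i)$ construction} on marked complexes consists of linear maps $\Delta_i^r \colon C_\bullet \to C_\bullet^{\ot r}$ of degree $i \geq 0$, natural for morphisms of marked complexes, such that $\Delta^r_0[v] = [v]^{\ot r}$ on vertices and
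\[
\partial \Delta_0^r = 0, \qquad \partial \Delta_i^r = \tau_i\, \Delta_{i-1}^r \quad (i \geq 1).
\]
For $r = 2$ and $\Bbbk = \Ftwo$ we call it a \textit{cup-$i$ construction}.
\end{definition}

By naturality, $\Delta_i^r(x)$ involves only faces of $x$.

\subsection{Steenrod operations}

Let $p$ be a prime.
The Steenrod algebra is generated by the squares $Sq^k$ if $p=2$, and by the powers $\cP^k$ and the Bockstein $\beta$ if $p$ is odd.
Besides the Cartan formula, the instability relations and compatibility with suspension, we use two classical facts.

\begin{itemize}
\item[(S1)] Given a cup-$(p,i)$ construction and a mod~$p$ cocycle $\alpha$ of degree $n$, the cochain $\alpha^{\ot p} \circ \Delta_i^p$, understood to be $0$ for $i<0$, is a cocycle.
Its class is independent of the construction and of the marking, by the equivariant acyclic carrier theorem.
For $p=2$ and $i = n-k$ the class is $Sq^k[\alpha]$.
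For odd $p$ and $i = (n-2k)(p-1)-\varepsilon$, with $\varepsilon \in \{0,1\}$, it is $\beta^\varepsilon \cP^k[\alpha]$ up to a non-zero scalar depending only on $p$, $n$ and $i$ \cite{SE62, May70}.

\item[(S2)] The admissible monomials form a basis of the Steenrod algebra.
They are the $Sq^{k_1} \cdots Sq^{k_s}$ with $k_j \geq 2k_{j+1}$, respectively the $\beta^{\varepsilon_1}\cP^{k_1} \cdots \beta^{\varepsilon_s}\cP^{k_s}\beta^{\varepsilon_{s+1}}$ with $k_j \geq pk_{j+1} + \varepsilon_{j+1}$, where all $k_j \geq 1$.
A non-zero operation of degree $d$ acts non-trivially on some reduced class of degree $n$ of a finite complex, for each $n \geq d$ \cite{Ser53, Car55, SE62}.
\end{itemize}

\section{Formulas from choice functions} \label{s:formulas}

Throughout this section $(X,\rho)$ is a marked complex.

\subsection{A closed formula mod 2}

\begin{definition} \label{d:flags}
Let $a$ and $b$ be simplices with $a \cup b \in X$ and $|a \cap b| = i+1 \geq 1$.
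Let $N(a,b)$ be the number of chains of simplices $y_0 \subseteq \dots \subseteq y_i$ such that
\[
b \subseteq y_i \subseteq a \cup b
\qquad \text{and} \qquad
\{\rho(y_0), \dots, \rho(y_i)\} = a \cap b.
\]
Define $\Delta_i \colon C_\bullet(X;\Ftwo) \to C_\bullet(X;\Ftwo)^{\ot 2}$ by
\begin{equation} \label{e:flags}
\Delta_i(x) = \sum_{\substack{a \cup b = x \\ |a \cap b| = i+1}} N(a,b)\; a \ot b.
\end{equation}
\end{definition}

\begin{example} \label{ex:ordered}
Let $X$ be ordered and $\rho = \min$.
For $u \in x \setminus (a \cap b)$, let $\ell(u)$ be the number of elements of $a \cap b$ smaller than $u$.
In a chain counted by $N(a,b)$, the vertices $\min y_i < \dots < \min y_0$ are the elements of $a \cap b$.
The chain is specified by saying, for each remaining vertex $u$, how many of the $y_j$ contain it.
The possible values are $0, \dots, \ell(u)$, with $0$ excluded if $u \in b$.
Hence
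\[
N(a,b) = \prod_{u \in a \setminus b} \big(\ell(u)+1\big) \prod_{u \in b \setminus a} \ell(u),
\]
which is odd exactly when
\begin{equation} \label{e:parity}
\ell \text{ is even on } a \setminus b \text{ and odd on } b \setminus a.
\end{equation}
If $x = \{0, \dots, n\}$ and $U = x \setminus (a \cap b) = \{u_1 < \dots < u_{n-i}\}$, then $\ell(u_j) = u_j - j + 1$.
So \eqref{e:parity} says that $b \setminus a$ is $U^0 = \{u_j : u_j \equiv j \bmod 2\}$ and $a \setminus b$ is $U^1 = U \setminus U^0$.
Thus \eqref{e:flags} becomes $\sum_U (x \setminus U^0) \ot (x \setminus U^1)$, which is the formula of \cite{MM23}.
\end{example}

\begin{example}
On a triangle take $\rho(01)=0$, $\rho(12)=1$, $\rho(02)=2$ and $\rho(012)=0$.
These choices come from no order, and they give
\[
\Delta_0(012) = 0 \ot 012 + 01 \ot 12 + 12 \ot 02 + 01 \ot 02 + 012 \ot 0.
\]
\end{example}

\subsection{Integral formulas in every arity}

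For a decomposition $x = P \sqcup \{v\} \sqcup Q$ of a simplex, with $P$ and $Q$ possibly empty, put
\[
\psi(P,v,Q) = \sum_{\substack{S \subseteq P \\ \rho(S \cup \{v\} \cup Q) = v}} (-1)^{|S|}.
\]
For an oriented simplex $x$, we sum over all such decompositions to define
\begin{equation} \label{e:coproduct}
\Delta(x) = \sum \pm\, \psi(P,v,Q)\; [P,v] \ot [v,Q].
\end{equation}
Here $P$ and $Q$ are listed in any order, and the sign is given by $[P,v,Q] = \pm x$.
The reduction of $\Delta$ mod~2 is $\Delta_0$.

The \textit{join} of two oriented faces of a simplex is ${\ast}(a \ot b) = (-1)^{\dim a}[a,b]$.
For a natural linear map $F \colon C_\bullet \to C_\bullet^{\ot r}$ we define two more natural maps,
\[
\sigma F = ({\ast} \ot \id^{\ot r-1})(\id \ot F)\Delta,
\qquad
\pi F = (\id \ot \aug \ot \id^{\ot r-1})(\id \ot F)\Delta.
\]
Let $\sigma_j$ and $\pi_j$ be the conjugates of the operators $\sigma$ and $\pi$ by the transposition of the first and $j$th tensor factors, and let
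\[
h = \sum_{j=1}^r \sigma_j\, \pi_{j+1} \cdots \pi_r.
\]

\begin{definition} \label{d:integral}
Set $\Delta_0^1 = \id$.
For $r \geq 2$ and $i \geq 1$ set
\[
\Delta_0^r = (\id \ot \Delta_0^{r-1})\Delta, \qquad \Delta_i^r = h\big(\tau_i\, \Delta_{i-1}^r\big).
\]
\end{definition}

\begin{theorem} \label{t:main}
The maps $\Delta_i$ of Definition~\ref{d:flags} form a cup-$i$ construction on marked complexes.
For every $r \geq 2$, the maps $\Delta_i^r$ of Definition~\ref{d:integral} form a cup-$(r,i)$ construction on marked complexes over $\Z$.
\end{theorem}

By Example~\ref{ex:ordered}, the restriction of the first statement to ordered complexes is \cite[Theorem~10]{MM23}.

\begin{remark}
Generating higher operations from a coproduct, the augmentation and the join is the method of \cite{MM20}.
The recursion through a contraction $h$ follows \cite{KM21}; see also \cite{MS03}.
What we change is the coproduct.
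Its coefficients $\psi$ are the Block--Marschak polynomials of $\rho$ from the theory of random choice \cite{BM60}, and identity \eqref{e:flow} below is their known flow conservation law \cite{Fal78, Fio04}.
A count of flags similar to that of Example~\ref{ex:ordered} underlies the Goldstein--Turner formula for Stiefel--Whitney homology classes \cite{GT76}.
\end{remark}

For general operations we will need only the following property of the terms of $\Delta_i^r$.

\begin{definition}
Let $(a_1, \dots, a_r)$ be a tuple of simplices with union $x \in X$ and possibly empty intersection $z$.
A set $L$ of vertices is \textit{attracting} for the tuple if $\rho(y) \in L$ whenever $z \subseteq y \subseteq x$ and $y \cap L \neq \emptyset$.
The \textit{graph of $L$} has a node $j$ for each $a_j$ meeting $L$, and an edge $jl$ whenever $a_j \cap a_l \cap L \neq \emptyset$.
The tuple is \textit{linked} if the graph of every attracting set is connected or empty.
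\end{definition}

\begin{lemma} \label{l:linked}
If $a_1 \ot \cdots \ot a_r$ has non-zero coefficient in $\Delta_i^r(x)$, then $(a_1, \dots, a_r)$ is linked and its union is $x$.
\end{lemma}

Theorem~\ref{t:main} and Lemma~\ref{l:linked} are proved in Section~\ref{s:proof}, independently of the intervening sections.

\section{Sparse computation of Steenrod squares} \label{s:squares}

\begin{notation}
In this section and in Section~\ref{s:upper}, $\alpha$ is an $n$-cocycle with support $A$, and $m = |A| \geq 1$.
Given $0 < \lambda \leq 1$, the \textit{local degree} of a vertex $v$ near a set $y$ of vertices is
\[
w_y(v) = \sum_{b \in A,\ v \in b} \lambda^{|b \setminus y|}.
\]
For $\lambda = 1$ this is the \textit{degree} of $v$, the number of members of $A$ that contain it.
With $K = \max_{0 \leq j \leq n+1} j\lambda^j$ we have
\begin{gather}
w_y \leq w_{y'} \leq \lambda^{-|y' \setminus y|}\, w_y \quad \text{for } y \subseteq y', \label{e:lipschitz} \\
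\sum_{u \notin y} w_y(u) = \sum_{b \in A} |b \setminus y|\, \lambda^{|b \setminus y|} \leq Km. \label{e:total}
\end{gather}
\end{notation}

\subsection{A bound with an absolute constant}

\begin{theorem} \label{t:squares}
For every complex $X$, all $n \geq 0$ and $k \geq 1$, and every $c \in H^n(X;\Ftwo)$,
\[
\norm{Sq^k c} \leq 91\, \norm{c}^{\,2-\frac{1}{k+1}}.
\]
\end{theorem}

\begin{proof}
We may assume that $c \neq 0$ and $k \leq n$.
Choose a representative $\alpha$ with $m = \norm{c}$.
Take $\lambda = 2^{-1/k}$, so that $K \leq k/(\ee \ln 2)$.
Let $\xi_v = 1 + k\eta_v$, where the $\eta_v$ are independent exponential random variables of mean $1$ indexed by the vertices.
Let $\rho(y)$ be a vertex of $y$ minimizing $\xi_v w_y(v)$, with ties broken by a fixed order.
We bound the expected size of the support of $(\alpha \ot \alpha)\Delta_{n-k}$, which represents $Sq^k c$ by Theorem~\ref{t:main} and (S1).

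A simplex of this support has the form $x = a \cup b$ with $a, b \in A$, $|b \setminus a| = k$ and $N(a,b) \neq 0$.
In particular there is a $y$ with $b \subseteq y \subseteq x$ such that $v = \rho(y)$ lies in $a \cap b$.
By \eqref{e:lipschitz} we have $w_a \leq w_x \leq 2w_y$ and $w_y \leq w_x \leq 2w_a$.
Writing $w = w_a$, we conclude that some $v \in a \cap b$ satisfies
\begin{equation} \label{e:event}
\xi_v\, w(v) \leq 4 Z_b, \qquad \text{where } Z_b = \min_{u \in b \setminus a} \xi_u\, w(u).
\end{equation}

Fix $a$ and let $B = \{b \in A : |b \setminus a| = k\}$.
A vertex $v$ lies in at most $2w(v)$ members of $B$.
Put $D = \frac32 m^{k/(k+1)}$.
Call $b \in B$ \textit{heavy} if $\prod_{u \in b \setminus a} w(u) > D^k$, and \textit{light} otherwise.
By \eqref{e:total} and $k! \geq (k/\ee)^k$, the number of distinct sets $a \cup b$ with $b$ heavy is at most
\[
\frac{(Km)^k}{k!\, D^k} \leq \Big( \frac{m}{D \ln 2} \Big)^k \leq m^{k/(k+1)}.
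\]

If $b$ is light, the inequality of arithmetic and geometric means gives $\sum_{u \in b \setminus a} 1/w(u) \geq k/D$.
Since $\Pr(\xi_u \geq s) \leq \ee^{(1-s)/k}$ for all $s$, it follows that
\[
\Pr(Z_b \geq s) \leq \ee^{1 - s/D} \qquad (s \geq 0).
\]
Let $S$ consist of $\min(2k, n+1)$ vertices of $a$ with the smallest values of $w$.
For $v \in S$ the variable $\xi_v$ is independent of $Z_b$, so \eqref{e:event} holds with probability at most
\[
\mathbb{E}\, \exp\Big(1 - \frac{k \eta_v w(v)}{4D}\Big) \leq \frac{4\ee D}{k\, w(v)}.
\]
The sum of these bounds over $v \in S$ and light $b \ni v$ is at most $16\ee D$.

Suppose that $S \neq a$, and let $W$ be the maximum of $w$ on $S$.
Each $b \in B$ contains at least $k$ of the $2k$ vertices of $S$, so $|B| \leq 4W$.
If \eqref{e:event} holds for some $v \in a \setminus S$, then $4Z_b \geq W$.
The expected number of light $b$ for which this happens is at most $4W \ee^{1-W/(4D)} \leq 16D$.

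Each $a \in A$ therefore contributes at most $\big(1 + 24(\ee+1)\big) m^{k/(k+1)} < 91\, m^{k/(k+1)}$ simplices in expectation.
Summing over $a$, we find that some $\rho$ satisfies the required bound.
\end{proof}

\subsection{An algorithm}

If we accept a factor quadratic in $n$, the order by degree is enough, and we get a short refinement of the algorithm of \cite{MM23}.
Some change of order is necessary.
For the coboundary of the middle vertex of an ordered simplex with $m+1$ vertices, $m$ even, the formula for $Sq^1$ returns $m^2/4$ triangles.

\begin{algorithm} \label{a:squares}
The input is $A$ and $k \in \{1, \dots, n\}$.
\begin{enumerate}
\item Order the vertices by non-decreasing degree.
Call a vertex \textit{heavy} if its degree exceeds $D = (n+1)^2\, m^{k/(k+1)}/k$.
Group the members of $A$ by their first vertex, and set $B = \emptyset$.
\item For each $a \in A$, list the following \textit{partners} $b$:
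\begin{enumerate}
\item the members of $A$ whose first vertex is not heavy and is one of the first $k+1$ vertices of $a$;
\item among the sets obtained from $a$ by replacing $k$ vertices with $k$ heavy vertices outside $a$, those that belong to $A$ and whose first vertex is heavy.
\end{enumerate}
\item For each $a$ and each partner $b$ such that $|b \setminus a| = k$, $a \cup b \in X$ and \eqref{e:parity} holds, replace $B$ by its symmetric difference with $\{a \cup b\}$.
Return $B$.
\end{enumerate}
\end{algorithm}

\begin{theorem} \label{t:algorithm}
Algorithm~\ref{a:squares} returns the support of a representative of $Sq^k[\alpha]$ after inspecting at most $3(n+1)^2\, m^{2-1/(k+1)}$ pairs $(a,b)$.
\end{theorem}

\begin{proof}
Let $a, b \in A$ satisfy $|b \setminus a| = k$ and \eqref{e:parity}.
Every vertex of $b \setminus a$ is preceded by one of $a \cap b$, so $\min b = \min (a \cap b)$.
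This is one of the first $k+1$ vertices of $a$, and if it is heavy then so is every vertex of $b$.
Hence $b$ is listed exactly once as a partner of $a$.
By Example~\ref{ex:ordered}, the output is the support of $(\alpha \ot \alpha)\Delta_{n-k}$.

For each $a$, step (a) inspects at most $(k+1)D \leq 2(n+1)^2 m^{k/(k+1)}$ sets.
There are at most $(n+1)m/D$ heavy vertices, and $(k!)^2 \geq k^k$.
So step (b) inspects at most $\big((n+1)^2 m/(kD)\big)^k = m^{k/(k+1)}$ sets.
\end{proof}

\section{Sparse computation of all Steenrod operations} \label{s:general}

We call the following operations \textit{elementary}, and give each an arity $q$ and a level $\kappa$.
Here $k \geq 1$ and $\varepsilon \in \{0,1\}$.
\[
\begin{array}{l|ccc}
 & Sq^k \ (p=2) & \beta^\varepsilon \cP^k \ (p \text{ odd}) & \beta \ (p \text{ odd}) \\ \hline
\text{arity } q & 2 & p & 2 \\
\text{level } \kappa & k & 2k & 1
\end{array}
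\]
In all cases the degree is $(q-1)\kappa + \varepsilon$, provided we set $\varepsilon = 0$ in the first and last columns.
An admissible monomial of positive degree is uniquely a product of elementary operations in which only the rightmost factor is allowed to be $\beta$.

\begin{definition}
The \textit{arity} $R$ of an admissible monomial of positive degree is the product of the arities of its elementary factors.
Its \textit{level} $\kappa$ is that of its rightmost factor, and its \textit{exponent} is
\[
\frac{R\kappa + 1}{\kappa + 1}.
\]
For a non-zero operation $\theta$ of positive degree, $E(\theta)$ is the largest exponent of an admissible monomial occurring in $\theta$.
\end{definition}

\begin{example}
An admissible monomial $Sq^{k_1} \cdots Sq^{k_s}$ has exponent $(2^s k_s + 1)/(k_s+1)$.
At an odd prime, an admissible monomial containing $s$ powers has exponent $(2kp^s+1)/(2k+1)$ if it ends in $\cP^k$, and $p^s + \frac12$ if it ends in $\beta$.
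\end{example}

A \textit{step} of an algorithm will mean an arithmetic operation, a dictionary operation, or a query whether a given set of vertices is a simplex of $X$.

\begin{theorem} \label{t:operations}
Let $p$ be a prime, let $\theta$ be a non-zero mod~$p$ Steenrod operation of degree $d > 0$, and let $E = E(\theta)$.
\begin{enumerate}
\item There is a constant $C_\theta$ such that $\norm{\theta c} \leq C_\theta \norm{c}^E$ for every complex $X$, every $n$ and every $c \in H^n(X;\Fp)$.
\item There is a deterministic algorithm that, given the $m$ non-zero values of an $n$-cocycle $\alpha$, lists those of a representative of $\theta[\alpha]$ in $O(m^E)$ steps.
The implied constant depends only on $\theta$ and $n$.
\item For every $n > d$ there is a $C' > 0$ such that, for all large $m$, some complex has a class $c$ of degree $n$ with $\norm{c} \leq m$ and $\norm{\theta c} \geq C' m^E$.
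For $Sq^k$, $\cP^k$ and $\beta$ this holds for every $n \geq \kappa$, that is, in every degree where the operation is not identically zero.
\end{enumerate}
\end{theorem}

\section{The upper bound and the general algorithm} \label{s:upper}

We prove parts (1) and (2) of Theorem~\ref{t:operations}.
By linearity we may assume that $\theta$ is an admissible monomial, of arity $R$ and level $\kappa$.
Its rightmost factor has arity $q$ and degree $d_0 = (q-1)\kappa + \varepsilon$.
We may also assume $n \geq 1$, since $\theta$ vanishes on $H^0$.

For part (1) we take $\lambda = 1/2$, so that $K = 1/2$.
For part (2) we take $\lambda = 1$, so that $K = n+1$.
The symbols $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $\theta$ and $K$.
In both cases $\rho(y)$ is a vertex of $y$ minimizing $w_y$, and all ties are broken by a fixed order.

The plan is to describe a random process that outputs each simplex in the support of a certain representative of $\theta[\alpha]$ with probability $\gtrsim m^{-E}$.

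\subsection{The representative}

We represent $Sq^k$ and $\beta^\varepsilon\cP^k$ on cocycles by (S1), using the maps $\Delta_i^p$.
For a rightmost factor $\beta$, fix orientations of the $(n-1)$-simplices and orient each $n$-simplex $a$ as $[\rho(a), a - \rho(a)]$.
Let $\tilde\alpha$ be the integral lift of $\alpha$ with values in $\{0, \dots, p-1\}$ on these oriented simplices, and use the reduction of $\delta\tilde\alpha/p$.
Composing these cochain operations gives a representative $\theta(\alpha)$ of $\theta[\alpha]$.

\begin{lemma} \label{l:support}
Every $x \in \supp \theta(\alpha)$ is the union of a linked tuple $(a_1, \dots, a_R)$ of members of $A$.
The tuple splits into $R/q$ blocks of $q$ entries, and the union of each block has $n+1+d_0$ vertices.
\end{lemma}

\begin{proof}
For $Sq^k$ and $\beta^\varepsilon\cP^k$ this is Lemma~\ref{l:linked}.

Let $\theta = \beta$.
The simplex $x$ has a face in $A$, hence at least two because $\alpha$ is a cocycle.
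If two distinct such faces satisfy $\rho(a') \in a$, then $(a,a')$ is linked, since an attracting set meeting $a'$ contains $\rho(a')$.
Otherwise $\rho(x-u) = u'$ for all distinct $x-u,\, x-u' \in A$.
In that case there are exactly two such faces, oriented as $[u',z]$ and $[u,z]$ with $z = x - u - u'$.
Then $\delta\tilde\alpha(x) = \pm(\tilde\alpha[u',z] - \tilde\alpha[u,z])$ is a multiple of $p$ of absolute value less than $p$.
It is therefore zero, contrary to the choice of $x$.

For a longer monomial, Lemma~\ref{l:linked} and induction show that $x$ is the union of a linked tuple $(b_1, \dots, b_p)$ in which each $b_j$ is the union of a linked tuple $\mathbf a^j$ of members of $A$, with blocks as stated.
Let $L$ be attracting for the concatenation of the $\mathbf a^j$.
Then $L$ is attracting for $(b_1, \dots, b_p)$ and for each $\mathbf a^j$, since the intersections of these tuples contain that of the concatenation and their unions lie in $x$.
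The graph of $L$ for each $\mathbf a^j$ is thus connected or empty.
The non-empty ones are joined to each other along the edges of the connected graph for $(b_1, \dots, b_p)$.
\end{proof}

\subsection{Two estimates}

For $a \in A$, let $\Gamma(a)$ be the set of vertices $u \notin a$ such that $a+u$ contains a member of $A$ other than $a$.
Put
\[
\nu(a) = |\Gamma(a)|, \qquad \mu(a) = \min_{v \in a} w_a(v), \qquad g(a) = 1 + \frac{\nu(a)\mu(a)}{m}.
\]
Notice that $\nu(a) < m$ and $\mu(a) \geq 1$.
The cocycle condition on $a+u$ shows that
\begin{equation} \label{e:cocycle}
x \setminus a \subseteq \Gamma(a) \qquad \text{whenever } a \in A \text{ and } a \subseteq x \in X.
\end{equation}

\begin{lemma} \label{l:cut}
Let $x$ and $(a_1, \dots, a_R)$ be as in Lemma~\ref{l:support}.
For $J \subseteq \{1, \dots, R\}$ write $a_J = \bigcup_{j \in J} a_j$ and $\mu_J = \min_{j \in J} \mu(a_j)$.
If $J$ and its complement $J'$ are non-empty, then some $v \in a_J \cap a_{J'}$ satisfies $w_x(v) \lesssim \max(\mu_J, \mu_{J'})$.
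\end{lemma}

\begin{proof}
Each $a_j$ omits exactly $d$ vertices of $x$, so the intersection $z$ of the tuple omits at most $Rd$.
With $\Lambda = 2^{Rd}$, inequality \eqref{e:lipschitz} gives $w_x/\Lambda \leq w_y \leq w_x$ for $z \subseteq y \subseteq x$.
Put $s = \Lambda \max(\mu_J, \mu_{J'})$.
Both $a_J$ and $a_{J'}$ contain a vertex at which $w_x \leq s$.

Suppose that $w_x > \Lambda^{2d+1}s$ everywhere on $a_J \cap a_{J'}$.
At most $2d$ vertices of $x$ lie outside this set.
So there is an $i \in \{0, \dots, 2d\}$ such that $w_x$ takes no value in $(\Lambda^i s, \Lambda^{i+1}s]$ on $x$.
Let $L = \{v \in x : w_x(v) \leq \Lambda^i s\}$.
For $z \subseteq y \subseteq x$ we have $w_y \leq \Lambda^i s$ on $L$ and $w_y > \Lambda^i s$ on $x \setminus L$, so $L$ is attracting.
It meets $a_J$ and $a_{J'}$ but not their intersection.
Its graph is therefore disconnected, which is a contradiction.
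\end{proof}

The next lemma says that giving each $a$ the mass $g(a)$ instead of $1$ changes the total mass and the local degrees by at most a bounded factor.

\begin{lemma} \label{l:mass}
Let $K' = 2+4K$.
For every set $y$ of vertices and every vertex $v$,
\[
\sum_{a \in A} g(a) \leq K' m,
\qquad
\sum_{a \in A,\ v \in a} \lambda^{|a \setminus y|}\, g(a) \leq K' w_y(v).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(a,u)$ with $a \in A$ and $u \in \Gamma(a)$, grouped according to the set $a+u$.
Every group has at least two elements.
Hence there is a permutation $(a,u) \mapsto (a',u')$ of the pairs with $a'+u' = a+u$ and $a' \neq a$.
Since $u' \in a$, inequality \eqref{e:lipschitz} gives
\[
\mu(a) \leq w_{a+u}(u') \leq 2w_{a'}(u').
\]
Summing over all pairs and using \eqref{e:total}, we get $\sum_a \nu(a)\mu(a) \leq 2Km^2$.
This implies the first inequality.

For the second, we sum $\lambda^{|a \setminus y|}\mu(a)$ over the pairs with $v \in a$.
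Such a pair has $v \in a'$ or $u' = v$.
Since $\lambda^{|a \setminus y|} \leq 2\lambda^{|a' \setminus y|}$, the pairs of the first kind contribute at most
\[
4 \sum_{a' \in A,\ v \in a'} \lambda^{|a' \setminus y|} \sum_{u' \notin a'} w_{a'}(u') \leq 4Km\, w_y(v).
\]
There are at most $m$ pairs of the second kind.
By \eqref{e:lipschitz}, each contributes at most $\lambda^{|a \setminus y|} w_{a \cup y}(v) \leq w_y(v)$.
Dividing the total by $m$ and adding $w_y(v)$ proves the claim.
\end{proof}

\subsection{The random process}

Choose $a_* \in A$ with probability $g(a_*)/(K'm)$ and set $y = a_*$.
Then perform $R-1$ moves, each selected uniformly from the following $2d+2$.
\begin{itemize}
\item \textit{Vertex move} $\ell$, for $0 \leq \ell \leq d$.
Add to $y$ a sequence of $\ell$ independent uniform elements of $\Gamma(a_*)$.
\item \textit{Simplex move} $i$, for $1 \leq i \leq d+1$.
Let $v$ be the $i$th vertex of $y$ in order of non-decreasing $w_y$.
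Choose $a \in A$ containing $v$ with probability $\lambda^{|a \setminus y|} g(a)/(K' w_y(v))$, and replace $y$ by $y \cup a$.
\end{itemize}
The output is the final set $y$.
By Lemma~\ref{l:mass}, the probabilities in each choice add up to at most $1$.
With the remaining probability, or if a move is impossible, the process stops without output.
A \textit{run} is a complete sequence of choices.

\begin{lemma} \label{l:run}
Every $x \in \supp\theta(\alpha)$ is the output of a run of probability $\gtrsim m^{-E}$.
\end{lemma}

\begin{proof}
Take a tuple as in Lemma~\ref{l:support}.
We renumber its entries as we construct the run.
Let $a_1$ be an entry with the smallest value of $\nu$, and put $\nu_1 = \nu(a_1)$ and $D = m/\nu_1$.
By \eqref{e:cocycle} we have $1 \leq \nu_1 < m$.
Every entry satisfies
\[
g(a_j) \geq \frac{\max(D, \mu(a_j))}{D}.
\]
Once $a_1, \dots, a_j$ have been selected, put $M_j = \max\big(D, \min_{l \leq j}\mu(a_l)\big)$.
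The run starts with $a_* = a_1$, which has probability $\gtrsim M_1/(Dm)$.

Suppose the run has reached $y = a_1 \cup \dots \cup a_{j-1}$, with $j \leq R$.
By Lemma~\ref{l:cut} and $w_y \leq w_x$, one of the remaining entries, which we name $a_j$, contains a vertex $v \in y$ with
\[
w_y(v) \lesssim \max(M_{j-1}, M), \qquad \text{where } M = \max(D, \mu(a_j)).
\]
We may take $v$ to be the first vertex of $y \cap a_j$ in the order given by $w_y$.
As $|y \setminus a_j| \leq d$, it is among the first $d+1$ vertices of $y$.
We also have $|a_j \setminus y| \leq d$ and $M_j = \min(M_{j-1}, M)$.
So a simplex move leads to $y \cup a_j$ with probability
\[
\gtrsim \frac{M}{D \max(M_{j-1}, M)} = \frac{1}{D} \cdot \frac{M_j}{M_{j-1}}.
\]
Alternatively, let $\ell_j = |a_j \setminus y|$.
By \eqref{e:cocycle}, a vertex move leads to $y \cup a_j$ with probability $\gtrsim \nu_1^{-\ell_j} \geq \nu_1^{-\ell_j} M_j/M_{j-1}$.
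We use whichever move has the better bound.
The ratios telescope and $M_R \geq D$, so the run has probability
\[
\gtrsim \frac1m \prod_{j=2}^R \frac{1}{\min(D, \nu_1^{\ell_j})} = m^{-\phi(t)},
\]
where $\nu_1 = m^t$ with $0 \leq t \leq 1$, and
\[
\phi(t) = 1 + \sum_{j=2}^R \min(1-t,\, \ell_j t).
\]

It remains to show that $\phi \leq E$ on $[0,1]$.
The function $\phi$ is piecewise linear and equals $1$ at both endpoints.
Its interior breakpoints have the form $t = 1/(\ell+1)$ with $\ell$ a positive integer.
At such a point
\[
(\ell+1)\,\phi(t) = 1 + \ell + \sum_{j=2}^R \min(\ell, \ell_j).
\]
Regard the summand $\ell$ as the contribution of $a_1$.
In each block, the entry selected first contributes at most $\ell$.
The numbers $\ell_j$ of the other $q-1$ entries add up to at most $d_0$, since they count disjoint sets of vertices that lie in the union of the block and outside that first entry.
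Therefore
\[
(\ell+1)\,\phi(t) \leq 1 + \frac Rq \Big( \ell + \min\big((q-1)\ell,\, d_0\big) \Big).
\]
If $\ell \leq \kappa$, the right-hand side is at most $1 + R\ell \leq E(\ell+1)$, because $(1+R\ell)/(1+\ell)$ increases with $\ell$.
If $\ell > \kappa$, it is at most
\[
1 + R\kappa + \frac Rq (\ell - \kappa + \varepsilon) \leq E(\kappa+1) + \frac{R(1+\varepsilon)}{q}(\ell-\kappa).
\]
Now $(1+\varepsilon)/q \leq \kappa/(\kappa+1)$.
Indeed, $q \geq 2$ and $\kappa \geq 1$ always hold, while $q \geq 3$ and $\kappa \geq 2$ if $\varepsilon = 1$.
So $R(1+\varepsilon)/q \leq E$, and the bound is again $E(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:operations}\,(1)]
Distinct outputs are disjoint events, so Lemma~\ref{l:run} gives $|\supp\theta(\alpha)| \lesssim m^E$.
For $\lambda = 1/2$ the implied constant depends only on $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:operations}\,(2)]
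Take $\lambda = 1$.
Then $w_y$ is the degree, and $\rho = \min$ for the order by degree.

To avoid computing the sets $\Gamma(a)$, we use instead the list that contains the vertex of $b \setminus a$ once for each $b \in A$ with $|b \setminus a| = 1$.
Each element of $\Gamma(a)$ occurs in it between $1$ and $n+1$ times.
Store, for each $(n-1)$-face of a member of $A$, the members of $A$ containing it.
This takes $O(m)$ steps and gives access to the lengths and entries of all the lists.
We use the length of the list in place of $\nu(a)$, and $(n+1)K'$ in place of $K'$.
The probabilities in each choice still add up to at most $1$.
They change by bounded factors, so Lemma~\ref{l:run} still holds.
Let $\zeta \gtrsim m^{-E}$ be the lower bound it provides.

Sort $A$, and for each vertex the list of members of $A$ containing it, by non-increasing $g$.
This takes $O(m \log m)$ steps.
Now enumerate all partial runs of probability at least $\zeta$ by depth-first search.
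A run consists of boundedly many choices, and partial runs with the same number of choices are disjoint events.
So there are $O(1/\zeta)$ partial runs to visit.
The one-choice extensions of a partial run can be scanned in order of non-increasing probability, stopping at the first that falls below $\zeta$.
The search therefore takes $O(m^E)$ steps, and its outputs include $\supp\theta(\alpha)$.

Finally, evaluate $\theta(\alpha)$ on each distinct output that is an $(n+d)$-simplex of $X$.
We orient $(n-1)$-simplices by the vertex order, so this value depends only on the order and on $\alpha$ restricted to that simplex.
It takes a bounded number of steps to compute.
\end{proof}

\section{Optimality} \label{s:lower}

We prove part (3) of Theorem~\ref{t:operations}.
Write $\theta = \theta^+ + \theta^-$, where $\theta^+$ collects the admissible monomials of exponent $E$.

The possible arities are $2, 4, 8, \dots$ if $p = 2$, and $2, p, 2p, p^2, 2p^2, \dots$ if $p$ is odd.
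The exponent of a monomial lies strictly between $R\kappa/(\kappa+1)$ and $R$, and $\kappa \geq 2$ when $R$ is odd.
So $R$ is the least possible arity greater than the exponent.
The exponent thus determines $R$, and then $\kappa$.
Hence all monomials of $\theta^+$ have the same arity $R$ and the same level $\kappa$.

Choose a connected complex $Y$, a class $\gamma \in H^\kappa(Y;\Fp)$ and a non-zero class $\omega \in H^{R\kappa}(Y;\Fp)$ as follows.
If $p = 2$, take a real projective space and $\omega = \gamma^R$.
If $p$ is odd and $\kappa$ is even, take a complex projective space and $\omega = \gamma^R$.
If $p$ is odd and $\kappa = 1$, take a lens space and $\omega = (\beta\gamma)^{R/2}$.

\begin{lemma} \label{l:cartan}
There is a non-zero operation $\theta'$ of degree $d' = d - (R-1)\kappa$ with the following property.
For every class $\gamma'$ of a complex $Y'$, the component of $\theta^+(\gamma \times \gamma')$ in $H^{R\kappa}(Y) \ot H^\bullet(Y')$ is $\omega \times \theta'\gamma'$.
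\end{lemma}

\begin{proof}
Apply a monomial $\vartheta$ of $\theta^+$ to $\gamma \times \gamma'$ one elementary factor at a time, using the Cartan formula.
By instability, each factor multiplies the degree of the $Y$-component by at most its arity.
Equality holds only for the term that raises this component to the $p$th power or, in the case of a rightmost $\beta$, replaces $\gamma$ by $\beta\gamma$.
So the component in question is $\omega \times \vartheta'\gamma'$, where $\vartheta'$ is described as follows in the notation of (S2).
If $\vartheta$ does not end in $\beta$, replace each $k_j$ by $k_j - p^{s-j}k_s$.
If it does, delete that $\beta$ and replace each $k_j$ by $k_j - p^{s-j}$.

These substitutions preserve the admissibility inequalities.
So $\vartheta'$ is admissible once its trailing factors $Sq^0$ or $\cP^0$ are dropped.
Moreover, $\vartheta$ can be recovered from $\vartheta'$, $R$ and $\kappa$.
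By (S2), the resulting linear combination $\theta'$ of the $\vartheta'$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:operations}\,(3)]
Let $n > d$.
Then $n - \kappa - 1 \geq d'$, so (S2) provides a complex $Y'$ and a reduced class $\gamma'$ of degree $n-\kappa-1$ with $\theta'\gamma' \neq 0$.
The join $Z = Y * Y'$ is homotopy equivalent to the suspension of $Y \wedge Y'$.
Its augmented chain complex is the shifted tensor product of those of $Y$ and $Y'$.
Let $c_1 \in H^n(Z;\Fp)$ correspond to $\gamma \ot \gamma'$.
It has two properties.
\begin{enumerate}
\item[(a)] It has a representative supported on simplices with exactly $\kappa+1$ vertices in $Y$.
\item[(b)] The class $\theta^+c_1$ is non-zero on a cycle $z$ all of whose simplices have exactly $R\kappa+1$ vertices in $Y$.
\end{enumerate}
For (a), take the tensor product of representatives.
For (b), use Lemma~\ref{l:cartan} and compatibility with suspension, and let $z$ be the join of a cycle detecting $\omega$ with a reduced cycle detecting $\theta'\gamma'$.
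If $\theta$ is $Sq^k$, $\cP^k$ or $\beta$, then $d' = 0$ and the same construction works for all $n > \kappa$.
For these operations and $n = \kappa$, take $Z = Y$ and $c_1 = \gamma$.

Let $Z_t$ be obtained from $Z$ by replacing each vertex of $Y$ with $t$ copies.
Its simplices are the sets that project injectively onto simplices of $Z$.
Let $c_t$ be the pull-back of $c_1$ along the projection.
By (a), there is a constant $C$ with $\norm{c_t} \leq C t^{\kappa+1}$ for all $t$.

Choose one copy of each vertex of $Y$, uniformly and independently.
This gives a random simplicial section $f \colon Z \to Z_t$ of the projection.
By (b) and naturality, any representative of $\theta^+c_t$ is non-zero on $f(z)$.
So for every $f$ its support contains a simplex in the image of $f$ with $R\kappa+1$ vertices over $Y$.
A given simplex of this kind lies in the image of $f$ with probability $t^{-(R\kappa+1)}$.
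Hence
\[
\norm{\theta^+ c_t} \geq t^{R\kappa+1} = t^{(\kappa+1)E}.
\]
By part (1), $\norm{\theta^- c_t} = o(t^{(\kappa+1)E})$.
Thus $\norm{\theta c_t} \geq \frac12 t^{(\kappa+1)E}$ for large $t$, and we conclude by taking $t = \lfloor (m/C)^{1/(\kappa+1)} \rfloor$.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and Lemma~\ref{l:linked}} \label{s:proof}

The proof of Theorem~\ref{t:main} rests on three lemmas, concerning the coproduct, the contraction and the closed formula.

\begin{lemma} \label{l:coproduct}
The map $\Delta$ of \eqref{e:coproduct} is a natural chain map, and
\[
(\aug \ot \id)\Delta = \id = (\id \ot \aug)\Delta.
\]
\end{lemma}

\begin{proof}
Splitting the sum that defines $\psi(P+u,v,Q)$ according to whether $u \in S$ gives
\begin{equation} \label{e:marginal}
\psi(P+u,v,Q) + \psi(P,v,Q+u) = \psi(P,v,Q).
\end{equation}
If $x = P \sqcup Q$ with both parts non-empty, then
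\begin{equation} \label{e:flow}
\sum_{v \in Q} \psi(P,v,Q-v) - \sum_{v \in P} \psi(P-v,v,Q) = \sum_{S \subseteq P} (-1)^{|S|} = 0.
\end{equation}
Indeed, the first sum collects the $S$ with $\rho(S \cup Q) \in Q$, and minus the second collects those with $\rho(S \cup Q) \in S$.

We compare $\partial(\Delta(x))$ with $\Delta(\partial x)$.
First consider the terms in which a vertex $u$ other than the shared one is deleted.
Orient $x$ as $[u,P,v,Q]$.
The tensor $[P,v] \ot [v,Q]$ has coefficient $\psi(P,v,Q)$ in $\Delta(\partial x)$.
In $\partial(\Delta(x))$ it arises from
\[
\psi(P+u,v,Q)\, [u,P,v] \ot [v,Q] + (-1)^{|P|+1}\, \psi(P,v,Q+u)\, [P,v] \ot [v,u,Q],
\]
with coefficient $\psi(P+u,v,Q) + \psi(P,v,Q+u)$.
The two agree by \eqref{e:marginal}.
The remaining terms of $\partial(\Delta(x))$ come from deleting the shared vertex from one factor.
They are multiples of $[P] \ot [Q]$ with $x = P \sqcup Q$.
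If $x$ is oriented as $[P,Q]$, the coefficient is $(-1)^{|P|}$ times the left-hand side of \eqref{e:flow}, so it vanishes.

The counit identities follow from
\[
\sum_{v \in x} \psi(\emptyset,v,x-v) = 1,
\qquad
\sum_{v \in x} \psi(x-v,v,\emptyset) = \sum_{\emptyset \neq y \subseteq x} (-1)^{|y|-1} = 1.
\]

Let $f$ be a morphism of marked complexes.
Naturality on $x$ is clear if $f$ is injective on $x$.
Otherwise we must show that $f \ot f$ annihilates $\Delta(x)$.
A tensor $[P,v] \ot [v,Q]$ survives only if $f$ is injective on $P+v$ and on $Q+v$.
In that case $f(u) \in f(Q)$ for some $u \in P$, and $v$ is the only vertex of $x$ sent to $f(v)$.
So, for $y \subseteq x$, the condition $\rho(y) = v$ depends only on $f(y)$.
Adding or removing $u$ is then a sign-reversing involution on the sets $S$ in the definition of $\psi(P,v,Q)$, and this coefficient is zero.
\end{proof}

\begin{lemma} \label{l:contraction}
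Every natural linear map $F \colon C_\bullet \to C_\bullet^{\ot r}$ satisfies
\begin{equation} \label{e:homotopy}
\partial(\sigma F) + \sigma(\partial F) = F - \pi F.
\end{equation}
If $\partial F = 0$ and $\aug^{\ot r} F = 0$, then $\partial(hF) = F$.
\end{lemma}

\begin{proof}
The augmented chains of a simplex form the exterior algebra on its vertices, and the augmented boundary is a derivation of this algebra.
It follows that $\partial {\ast} = \aug \ot \id - \id \ot \aug$.
Together with Lemma~\ref{l:coproduct} this gives \eqref{e:homotopy}.

The same identity holds for $\sigma_j$ and $\pi_j$, and the $\pi_j$ commute with $\partial$.
Hence
\[
\partial h + h \partial = \sum_{j=1}^r (1 - \pi_j)\, \pi_{j+1} \cdots \pi_r = 1 - \pi_1 \cdots \pi_r.
\]
The operator $\pi_j$ applies $\aug$ to the $j$th output of $F$ and replaces that output by the first output of $\Delta$.
So $\pi_1 \cdots \pi_r F = (\id^{\ot r} \ot \aug^{\ot r}F)\Delta_0^{r+1}$, which is zero if $\aug^{\ot r}F = 0$.
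\end{proof}

\begin{lemma} \label{l:recursion}
Over $\Ftwo$, the maps of Definition~\ref{d:flags} satisfy $\sigma(\Delta_{i-1}) = 0$ and $\sigma(T\Delta_{i-1}) = \Delta_i$ for all $i \geq 1$.
\end{lemma}

\begin{proof}
Modulo $2$ we have
\[
\Delta(x) = \sum_{\substack{x' \subseteq y \subseteq x \\ \rho(y) \in x'}} \big((x \setminus x') + \rho(y)\big) \ot x'.
\]
Let $F$ be $\Delta_{i-1}$ or $T\Delta_{i-1}$.
A term $a' \ot b$ of $F(x')$ survives the join exactly when $\rho(y) \notin a'$.
It then produces a tensor $a \ot b$ with $a \cup b = x$ and $a \cap b = (a' \cap b) + \rho(y)$, so that $|a \cap b| = i+1$.
For such a pair $(a,b)$, the coefficient of $a \ot b$ in $(\sigma F)(x)$ is therefore the sum, over all $b \subseteq x' \subseteq y \subseteq x$ with $\rho(y) \in a \cap b$, of the coefficient of $a' \ot b$ in $F(x')$, where $a' = (a \cap x') - \rho(y)$.
By Definition~\ref{d:flags}, this sum counts the chains
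\[
y_0 \subseteq \dots \subseteq y_{i-1} \subseteq x' \subseteq y \subseteq x
\]
with $b \subseteq x'$ and $\{\rho(y_0), \dots, \rho(y_{i-1}), \rho(y)\} = a \cap b$ that satisfy one further condition.

For $F = \Delta_{i-1}$ the condition is $b \subseteq y_{i-1}$.
With the other sets fixed, $x'$ then has $2^{|y \setminus y_{i-1}|}$ possible values.
This number is even because $\rho(y) \neq \rho(y_{i-1})$.

For $F = T\Delta_{i-1}$ the condition is $a' \subseteq y_{i-1}$.
Since $x' = a' \cup b$, it forces $x' = y_{i-1} \cup b$.
Conversely, this $x'$ satisfies the condition, because $(a \cap b) - \rho(y) \subseteq y_{i-1}$.
Setting $y_i = y$, we see that the count is $N(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The join and the augmentation commute with simplicial maps.
So all the maps in the statement are natural, by Lemmas~\ref{l:coproduct} and~\ref{l:recursion}.
By Lemma~\ref{l:coproduct}, $\Delta_0$ and $\Delta_0^r$ are chain maps with the required values on vertices.

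Let $i \geq 1$ and $F = \tau_i \Delta_{i-1}^r$.
By induction and $\tau_i\tau_{i-1} = 0$, we have $\partial F = 0$.
We also have $\aug^{\ot r}F = 0$: for $i = 1$ because $\aug^{\ot r}(T-1) = 0$, and for $i > 1$ because $F$ has positive degree.
Lemma~\ref{l:contraction} gives $\partial\Delta_i^r = F$, which proves the second statement.

For the first, Lemma~\ref{l:recursion} and \eqref{e:homotopy} give
\[
\partial\Delta_i = T\Delta_{i-1} + \pi(T\Delta_{i-1}) + \sigma(T\, \partial\Delta_{i-1}).
\]
If $i = 1$, the last term is zero and the middle one is $\Delta_0$ by the counit identity.
If $i \geq 2$, the middle term is zero because no tensor factor in $\Delta_{i-1}$ is a vertex.
By induction and Lemma~\ref{l:recursion}, the last term is then $\sigma((1+T)\Delta_{i-2}) = \Delta_{i-1}$.
In both cases $\partial\Delta_i = (1+T)\Delta_{i-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:linked}]
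Call a map $F \colon C_\bullet \to C_\bullet^{\ot r}$ \textit{linked} if, for every $x$, each basis tensor occurring in $F(x)$ is a linked tuple with union $x$.
The identity is linked, and linked maps are closed under linear combinations and permutations of the factors.
So it suffices to show that if $F$ is linked, then so are $(\id \ot F)\Delta$ and, for $r \geq 2$, the maps $\sigma F$ and $\pi F$.

A basis tensor of one of these maps on $x$ comes from a term $b_0 \ot x'$ of $\Delta(x)$ and a linked tuple $\mathbf b = (b_1, \dots, b_r)$ with union $x'$.
By \eqref{e:coproduct}, we have $b_0 \cup x' = x$ and $b_0 \cap x' = \{v\}$, where $v = \rho(y)$ for some $x' \subseteq y \subseteq x$.
The resulting tuple $\mathbf a$ is, respectively,
\[
(b_0, b_1, \dots, b_r), \qquad (b_0 \cup b_1, b_2, \dots, b_r), \qquad (b_0, b_2, \dots, b_r).
\]
In the last case $b_1$ is a single vertex.
This vertex lies in some $b_j$ with $j \geq 2$, because the set of all vertices is attracting for $\mathbf b$.
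So $\mathbf a$ has union $x$ in all cases.
The intersections $z$ of $\mathbf a$ and $z'$ of $\mathbf b$ satisfy $z \subseteq z' \cup \{v\} \subseteq x'$.

Let $L$ be attracting for $\mathbf a$.
If $L$ misses $x'$, its graph has at most one node.
Otherwise $L$ meets $y$, and so $v \in L$.
If $v \in z$, the graph is complete.
If $v \notin z$, then $z \subseteq z'$, so $L$ is attracting for $\mathbf b$ and its graph for $\mathbf b$ is connected.
The graph stays connected when we add $b_0$, which shares the vertex $v \in L$ with some $b_j$.
It also stays connected when we merge $b_0$ with $b_1$, or when we delete a one-vertex entry contained in another entry.
Hence $\mathbf a$ is linked.
\end{proof}

\section{Conclusions and future work} \label{s:conclusion}

One chosen vertex in each simplex is enough to write down cup-$i$ products and their analogues at odd primes.
Choosing vertices of small local degree gives representatives of Steenrod operations whose size has the optimal order $m^{E(\theta)}$, with a constant that depends on neither the complex nor the degree.

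Three questions are not settled here.
First, the running times of our algorithms depend on $n$, although the size bounds do not, and we have not tested the algorithms in an implementation.
Second, the lower bound applies to algorithms that list a representative, and it says nothing about the cost of deciding whether $\theta c = 0$.
Third, for operations other than $Sq^k$, $\cP^k$ and $\beta$, we have not determined the best exponent in each individual degree $n \leq d$.
That problem belongs with the corresponding one for unstable cohomology operations.

\end{document}
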